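\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Or}{\mathcal{O}_{\mathcal{M}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Maximum-Cost Facility Location on the Line:\\ The Price of Many Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized strategyproof mechanisms that place $k$ facilities on the
real line so as to minimize the largest distance from one of $n$ agents to her
nearest facility. For $k\ge3$, the best known bounds on the optimal approximation
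ratio have been $3/2$, inherited from the single-facility problem, and $2$,
achieved by the Equal Cost mechanism of Fotakis and Tzamos. We prove that
$3/2$ is unattainable once $k\ge6$: every strategyproof-in-expectation mechanism
satisfies
\[
 \alpha(\M)\ \ge\ \frac74-\frac1{k-1}-O\!\left(\frac1{\log(n/k)}\right).
\]
For mechanisms that depend only on the set of reported locations, as Equal Cost
does, and for false-name-proof mechanisms, we raise the bound to
$2-O(\log\log k/\log k)$. Equal Cost is therefore asymptotically optimal in both
classes.
\end{abstract}

\section{Introduction}

This paper is about the following task.
\begin{quote}
Each of $n$ agents reports a point on the real line. From these reports, open
$k$ facilities so that the largest distance from an agent's \emph{true} location
to her nearest facility is as small as possible.
\end{quote}
With honest reports, one covers the agents by $k$ equal intervals of minimum
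length and opens a facility at each midpoint. An agent at the end of an interval
can exploit this rule by exaggerating her position, which drags the midpoint
toward her. We therefore ask for a mechanism that is \emph{strategyproof}, so
that no lie lowers an agent's expected distance, and we measure it by its
approximation ratio.

\citet{PT13} introduced this problem in their work on mechanism design without
money. For one facility, they showed that the optimal randomized ratio is $3/2$.
For two facilities, they gave a $5/3$-approximation and observed that the lower
bound of $3/2$ persists. Beyond two facilities, anonymous deterministic mechanisms
have no bounded ratio \citep{FT14}. Randomization removes this obstacle: the
\emph{Equal Cost} mechanism of \citet{FT16} is strategyproof and has ratio at most
$2$ for all $k$ and $n$.

The optimal ratio for $3\le k<n-1$ was thus left in the range $[3/2,2]$
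\citep[Figure~1]{FT16}. To our knowledge, neither end has moved since. In
particular, it has been open whether many facilities are any harder than one.
The one many-facility case that is solved, $n=k+1$, has ratio exactly $3/2$
\citep{EGTPS11}. We show that many facilities are strictly harder.

\begin{theorem}\label{thm:general}
Let $k\ge2$ and $n\ge2k$. Every strategyproof-in-expectation mechanism $\M$ for
$k$ facilities on the line satisfies
\[
 \alpha(\M)\ \ge\ \frac74-\frac1{k-1}-O\!\left(\frac1{\log(n/k)}\right).
\]
\end{theorem}

For large $n$, this exceeds $3/2$ when $k\ge6$. When $k\ge14$ it also exceeds the
two-facility upper bound of $5/3$.

The maximum cost depends only on which locations are occupied. Call a mechanism
\emph{set-based} if its output distribution also depends only on the set
$\{x_1,\dots,x_n\}$. Equal Cost and the two randomized mechanisms of \citet{PT13}
mentioned above are all set-based. For this class we close the gap as $k$ grows.

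\begin{theorem}\label{thm:set}
Let $k\ge3$ and $n\ge4k$. Every set-based strategyproof-in-expectation mechanism
$\M$ for $k$ facilities on the line satisfies
\[
 \alpha(\M)\ \ge\ 2-O\!\left(\frac{\log\log k}{\log k}\right).
\]
The same bound holds for every false-name-proof mechanism.
\end{theorem}

Hence the optimal ratio in each of these classes tends to $2$. We do not determine
the optimal ratio for unrestricted mechanisms. As $k$ grows, it now lies between
$7/4-o(1)$ and $2$.

\subsection{Related Work}
The survey of \citet{CFLLW21} covers the many variants of strategic facility
location. We discuss three lines of work that bear on our results.

\paragraph{Splitting Collocated Agents.}
Our starting point is the method of \citet{HI26}, who showed that the optimal
ratio for a \emph{single} facility in $\R^d$ tends to $2$ as $d$ and $n$ grow. They
track the expected distance from an occupied point to the facility, and increase
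it in stages by splitting a block of collocated agents along fresh orthogonal
directions. Related high-dimensional bounds are due to \citet{GKSS26},
\citet{BT26} and \citet{NPS26}, and \citet{AFPT10} proved a bound of $2-o(1)$ on
trees. We take the staged splitting from \citet{HI26}. On the line there are no
fresh directions, and one facility admits ratio $3/2$, so the increase in cost
must come from somewhere else. We obtain it from competition for facilities.

\paragraph{Utilitarian Social Cost.}
Most recent work on several facilities concerns the sum of distances. For two
facilities, \citet{LSWZ10} gave a $4$-approximation, and \citet{MP26} improved both
the upper and the lower bound. For three facilities on the line, constant ratios
were obtained by \citet{AMS26} and \citet{Jia26}.

\paragraph{False Names.}
A mechanism is false-name-proof if an agent cannot gain even by submitting several
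reports. \citet{TIY11} studied this property for one facility on the line, and
\citet{STY16} did so for two.

\section{Preliminaries}
A profile is a vector $x\in\R^n$. For a nonempty set $F\subset\R$ of at most $k$
facilities, write $d_F(p)=\min_{f\in F}|p-f|$. A mechanism $\M$ maps each profile
to a distribution over such sets. Following \citet{HI26}, we work with
\[
 \Or(p;x)=\E_{F\sim\M(x)}[d_F(p)].
\]

\paragraph{Social Cost.}
Let $\cost(F,x)=\max_i d_F(x_i)$ and $\cost(\M,x)=\E_{F\sim\M(x)}[\cost(F,x)]$.
The minimum of $\cost(F,x)$ over all $F$ is denoted $\OPT(x)$.

\paragraph{Approximation Ratio.}
The ratio $\alpha=\alpha(\M)$ is the least number such that
$\cost(\M,x)\le\alpha\cdot\OPT(x)$ for all $x$. Our lower bounds are below $2$, so
we assume throughout that $\alpha\le2$. Every profile that we construct has
$\OPT(x)\le1$. For such a profile and any occupied point $p$,
\begin{equation}\label{eq:bounded}
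 0\le\Or(p;x)\le\cost(\M,x)\le\alpha\le2 .
\end{equation}

\paragraph{Strategyproofness.}
A mechanism is \emph{strategyproof-in-expectation} if $\Or(x_i;x)\le\Or(x_i;x')$
whenever $x'$ differs from $x$ only in the report of agent $i$. Collocated agents
then cannot gain together either, as noted by \citet{LSWZ10} and
\citet[Lemma~3.3]{GKSS26}.

\begin{fact}[Splitting]\label{fact:split}
Let $\M$ be strategyproof-in-expectation. If $x'$ differs from $x$ only on agents
who are located at $p$ in $x$, then $\Or(p;x')\ge\Or(p;x)$.
\end{fact}
\begin{proof}
Change the reports one at a time. Each step is a deviation by an agent who is
still at $p$, so it cannot decrease $\Or(p;\cdot)$.
\end{proof}

For a set-based mechanism we write $\M(S)$ and $\Or(p;S)$, where $S$ is the set of
occupied points. Fact~\ref{fact:split} then gives
\begin{equation}\label{eq:monotone}
 \Or(p;S')\ge\Or(p;S)\qquad\text{whenever } p\in S\subseteq S'\text{ and }|S'|\le n .
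\end{equation}
To see this, put one agent at each point of $S\setminus\{p\}$ and all the others at
$p$. Then move one agent from $p$ to each point of $S'\setminus S$.

A \emph{false-name-proof} mechanism is an anonymous mechanism, defined for every
number of reports, in which no agent can lower her expected distance by replacing
her true report with one or more reports of her choice. For such a mechanism, let
$\M(S)$ be its output on one report per point of $S$. Then \eqref{eq:monotone} holds
again, since the agent at $p$ could add the reports $S'\setminus S$. Equal Cost
applies the same set-based rule for every $n$, so by Fact~\ref{fact:split} it is
false-name-proof.

\section{Proof Overview}

We first explain the constant $7/4$ under a simplifying assumption: the mechanism
is set-based, and treats far-apart copies of a configuration alike. The two
numbered statements in this section are proved in full. The surrounding discussion
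is informal, and Section~\ref{sec:main} does not rely on it.

Place $k-1$ pairs of points far from one another, with the two points of each pair
at distance $2$. One facility per pair achieves cost $1$ and leaves a single spare
facility. The spare can help only one pair at a time, much as the facility in
\citet{HI26} can follow only a few of many orthogonal directions.

\begin{lemma}[Scarcity]\label{lem:scarcity}
If the points of a finite set $P\subset\R$ are pairwise at distance at least $2$,
and $|F|\le k$, then $\sum_{p\in P}\min\{d_F(p),2\}\ge2(|P|-k)$.
\end{lemma}
\begin{proof}
Assign each point to a nearest facility, and call $2-\min\{d_F(p),2\}$ its saving.
Among the points assigned to $f$, only those in $(f-2,f]$ or $(f,f+2)$ save
anything, and each of these intervals holds at most one point. If both hold one,
the two distances to $f$ sum to at least $2$. So each facility accounts for a total
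saving of at most $2$.
\end{proof}

A typical point of a pair therefore has expected cost at least $1-\frac1{k-1}$. We
now use up the spare facility by replacing one pair with a fine grid on
\[
 G=[-1,1]\cup[2,4].
\]
The optimum is still at most $1$, with facilities at $0$ and $3$. Each of the points
$0,2,3$ has a partner in $G$ at distance $2$. So for each of them, the new profile
arises from a profile of pairs by splitting the agents at that point, and all three
inherit the cost $1-\frac1{k-1}$. The next statement turns this into a bound on the
maximum.

\begin{proposition}[Costly points to large maximum cost]\label{prop:gadget}
If $1\le|F|\le2$, then
\[
 \max_{p\in G}d_F(p)\ \ge\ \frac34+\frac12d_F(0)+\frac14d_F(2)+\frac14d_F(3).
\]
\end{proposition}
\begin{proof}
Let $e(p)=\max_G d_F-d_F(p)$, which is nonnegative on $G$. We must show that
$2e(0)+e(2)+e(3)\ge3$. Write $F=\{f,g\}$, possibly with $f=g$, and let
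$\mu=(f+g)/2$.

Suppose that $a,b\in G$ and that $\mu$ is not in the interior of $[a,b]$. Then one
facility is nearest to all of $[a,b]$. Moving from $p\in[a,b]$ away from that
facility increases $d_F$ at unit rate until $a$ or $b$ is reached. Hence
$e(p)\ge\min\{p-a,b-p\}$. We apply this in five cases.
\begin{center}
\begin{tabular}{llccc}
range of $\mu$ & intervals $[a,b]$ & $e(0)\ge$ & $e(2)\ge$ & $e(3)\ge$\\ \hline
$\mu\le0$ & $[0,4]$ & $0$ & $2$ & $1$\\
$0\le\mu\le1$ & $[-1,\mu],\ [\mu,4]$ & $\mu$ & $2-\mu$ & $1$\\
$1\le\mu\le2$ & $[-1,1],\ [2,4]$ & $1$ & $0$ & $1$\\
$2\le\mu\le3$ & $[-1,\mu],\ [\mu,4]$ & $1$ & $\mu-2$ & $3-\mu$\\
$\mu\ge3$ & $[-1,3]$ & $1$ & $1$ & $0$
\end{tabular}
\end{center}
In every row, $2e(0)+e(2)+e(3)\ge3$.
\end{proof}

\paragraph{Combining the pieces.}
The other $k-2$ pairs each need a facility, which leaves at most two for $G$. Taking
expectations in Proposition~\ref{prop:gadget} gives
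$\alpha\ge\frac34+1-\frac1{k-1}$.

A general mechanism can see how many agents sit at each end of a pair, and may
favor the crowded end. Scarcity controls only the sum of the two costs. We therefore
arrange that $0$ inherits the cost of an uncrowded end, while $2$ and $3$ inherit the
cost of a crowded end. Each kind of end has total weight $\frac12$ in
Proposition~\ref{prop:gadget}, so the favoritism cancels.

\paragraph{Improving to $2$ for set-based mechanisms.}
Replace $G$ by a long interval, all of whose points inherit cost about $1$. Between
two consecutive facilities, the average of $d_F$ is half its maximum, which suggests
$\alpha\ge2$. The mechanism has an escape, however. With small probability it can
leave a huge hole around the interval, and inside such a hole the average of $d_F$
is close to the maximum.

We turn this escape against the mechanism. We surround the interval with points
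spaced $2$ apart. A huge hole hits these points too, and what it costs them comes
\emph{on top of} the cost of $1$ forced by Lemma~\ref{lem:scarcity}. In the next
stage we split some of them into new intervals, which inherit the higher cost and
need still more help from holes. If $\alpha$ is bounded away from $2$, the cost grows
by a constant in every stage, contradicting \eqref{eq:bounded}.

This reasoning fails for holes whose length is comparable to that of the interval.
We therefore use intervals of many widely separated lengths at once, so that any
given value of the maximum cost is comparable to at most one of them.

\section{Main Results}\label{sec:main}

\subsection{Arbitrary Mechanisms}

We prove Theorem~\ref{thm:general} in the following explicit form. Let $m=k-1$, and
let $T\ge2$ be an integer with $\lfloor n/m\rfloor>4T\cdot3^T$. Then
\begin{equation}\label{eq:explicit1}
 \alpha\ \ge\ \frac74-\frac1m-\frac5T .
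\end{equation}
The largest such $T$ is $\Omega(\log(n/k))$. If there is none, then $n/k$ is bounded
and the theorem is trivial.

We may assume that $\M$ is anonymous. Indeed, applying a uniformly random
permutation to the reports preserves strategyproofness-in-expectation and does not
increase the ratio.

Divide the agents among $m$ \emph{sites}, so that site $j$ has
$N_j\ge\lfloor n/m\rfloor$ agents. Put $D=2T+4$ and $w_t=4T\cdot3^t$. For
$0\le t\le T$ and $1\le o\le T+1$, site $j$ is in \emph{state} $(t,o)$ if it has
\[
 w_t\text{ agents at }jD+o\qquad\text{and}\qquad N_j-w_t\text{ agents at }jD+o+2 .
\]
Both points are occupied. Let $\Omega=\{0,\dots,T-1\}\times\{1,\dots,T\}$.

\begin{algorithm}[Splitting one pair]\label{alg:one}\leavevmode
\begin{itemize}
\item Give each site an independent uniform state from $\Omega$. Call this profile $x$.
\item Choose a site $j$ uniformly. Let $(t,o)$ be its state, and let $z=jD+o$.
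\item Rearrange the agents of site $j$. Put $w_t$ at $z$, put $w_t$ at $z+1$, and put
$N_j-3w_t$ at $z+2$. Spread the remaining $w_t$ agents, by a fixed rule, over the
other $4T-1$ multiples of $1/T$ in $z+G$, with at least one on each.
\item Return the resulting profile $y$.
\end{itemize}
\end{algorithm}

The profile $y$ has $\OPT(y)\le1$: use facilities at $z$ and $z+3$, and one at the
midpoint of each of the other $m-1$ pairs. The agents of site $j$ always lie in
$jD+[0,T+4]$, so agents of different sites are at distance at least $T$.

\begin{lemma}[Inherited costs]\label{lem:inherit}
In Algorithm~\ref{alg:one},
\[
 \E\Bigl[\tfrac12\Or(z;y)+\tfrac14\Or(z+2;y)+\tfrac14\Or(z+3;y)\Bigr]
 \ \ge\ 1-\frac1m-\frac3{2T}.
\]
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Draw $F\sim\M(y)$, and set
\[
 C=\cost(F,y),\qquad A=\tfrac12d_F(z)+\tfrac14d_F(z+2)+\tfrac14d_F(z+3).
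\]
The three points are occupied, so $C\ge A$ always.

Suppose that $C<T/2$, and assign each agent to a nearest facility. No facility
receives agents from two sites. The other $m-1$ sites therefore use at least $m-1$
facilities, and the agents of site $j$ are assigned to a set $F'$ of at most two.
We have $d_{F'}=d_F$ at these agents, and every point of $z+G$ is within
$\frac1{2T}$ of one of them. Proposition~\ref{prop:gadget}, applied to $F'-z$, gives
$C+\frac1{2T}\ge\frac34+A$.

By \eqref{eq:bounded} and Markov's inequality, $\Pr[C\ge T/2]\le4/T$. Hence
\[
 \alpha\ \ge\ \E[C]\ \ge\ \E[A]+\Bigl(\frac34-\frac1{2T}\Bigr)\Bigl(1-\frac4T\Bigr)
 \ \ge\ \E[A]+\frac34-\frac7{2T}.
\]
Substituting Lemma~\ref{lem:inherit} yields \eqref{eq:explicit1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inherit}]
For $0\le t\le T$ and $1\le o\le T+1$, let $x^{t,o}$ be the profile $x$ with the
state of the random site $j$ overwritten by $(t,o)$. Define
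\[
 L(t,o)=\E\bigl[\Or(jD+o;\,x^{t,o})\bigr],\qquad
 R(t,o)=\E\bigl[\Or(jD+o+2;\,x^{t,o})\bigr],
\]
where the expectation is over $j$ and the states of the other sites. These numbers
lie in $[0,2]$ by \eqref{eq:bounded}. Let $\bar L$ and $\bar R$ be their averages
over $(t,o)\in\Omega$.

Since $j$ is independent of $x$, the sum $\bar L+\bar R$ equals $\frac1m$ times the
expected total of $\Or(p;x)$ over the $2m$ occupied points $p$ of $x$. These points
are pairwise at distance at least $2$, so Lemma~\ref{lem:scarcity} gives
\begin{equation}\label{eq:pairsum}
 \bar L+\bar R\ \ge\ \frac{2(2m-k)}m\ =\ 2-\frac2m .
\end{equation}

Now let $(t,o)$ be the state used to build $y$. We merge the agents of site $j$ in
three ways, each time keeping one group in place and moving all the others to a
single point. Since $3w_t=w_{t+1}$, the results are as follows.
\begin{center}
\begin{tabular}{ccc}
group that stays & all others move to & resulting profile\\ \hline
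the $N_j-w_{t+1}$ agents at $z+2$ & $z$ & $x^{t+1,o}$\\
the $w_t$ agents at $z$ & $z+2$ & $x^{t,o}$\\
the $w_t$ agents at $z+1$ & $z+3$ & $x^{t,o+1}$
\end{tabular}
\end{center}
Here we identify profiles that differ by a permutation, as $\M$ is anonymous. In
each row, $y$ is recovered by splitting the agents at the point in the middle
column. Fact~\ref{fact:split} therefore shows that the expectation in the lemma is
at least
\[
 \E_{(t,o)\in\Omega}\Bigl[\tfrac12L(t+1,o)+\tfrac14R(t,o)+\tfrac14R(t,o+1)\Bigr].
\]
Shifting $t$ or $o$ by one replaces a $1/T$ fraction of the terms in an average, so
it changes the average by at most $2/T$. The last display is thus at least
$\frac12(\bar L+\bar R)-\frac3{2T}$, and \eqref{eq:pairsum} completes the proof.
\end{proof}

\subsection{Set-Based Mechanisms}

The only incentive property used in this subsection is \eqref{eq:monotone}, so the
argument covers both classes in Theorem~\ref{thm:set}. Let $h\ge5$ be an integer, put
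$j_t=(12h^3)^t$ for $1\le t\le h$, and suppose that $k\ge h^3(h+1)j_h$. We prove that
\begin{equation}\label{eq:explicit2}
 \alpha\ \ge\ 2-\frac{28}h .
\end{equation}
For large $k$ we can take $h=\Omega(\log k/\log\log k)$, and for bounded $k$ the
theorem is trivial.

Let $\Theta=\{0,\frac2h,\frac4h,\dots,2-\frac2h\}$. A \emph{block of size $j$} is an
interval $[b,b+4j+2)$, which is occupied in one of two ways.
\begin{itemize}
\item A \emph{sparse} block with offset $\theta\in\Theta$ contains the $2j$ points
$b+\theta+\{0,2,\dots,4j-2\}$.
\item A \emph{dense} block contains the union of these sets over all
$\theta\in\Theta$. This is the grid of $2jh$ points with spacing $\frac2h$ in
$[b,b+4j)$.
\end{itemize}
A \emph{unit of scale $t$} consists of $h^2$ consecutive blocks of size $j_t$. Let $J$
be the largest multiple of $j_h$ with $Jh(h^2+h)\le k$. Our assumption on $k$ gives
$J\ge hj_h$, so maximality gives
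\begin{equation}\label{eq:budget}
 Jh(h^2+h)\ \le\ k\ \le\ (J+j_h)\,h(h^2+h)\ \le\ Jh(h+1)^2 .
\end{equation}

\begin{algorithm}[Splitting in stages]\label{alg:two}\leavevmode
\begin{itemize}
\item For each $1\le t\le h$, lay out $J/j_t$ units of scale $t$. All units are disjoint.
\item Make every block sparse, with an independent uniform offset. Call the occupied
set $S_0$.
\item For $i=1,\dots,h$: in every unit, choose one sparse block uniformly,
independently of the offsets, and make it dense. Call these blocks \emph{fresh} at
stage $i$, and call the occupied set $S_i$.
\end{itemize}
\end{algorithm}

Clearly $S_0\subseteq S_1\subseteq\dots\subseteq S_h$. A block of size $j$ can be
served at cost $1$ by $j$ facilities if it is sparse, and by $2j$ if it is dense. So
$Jh(h^2+i)\le k$ facilities suffice for $S_i$, and $\OPT(S_i)\le1$. The set $S_h$ has
at most $2Jh^3$ points in sparse blocks and exactly $2Jh^3$ in dense blocks, so
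$|S_h|\le4k\le n$.

At stage $i$, pick a scale uniformly, and then a unit of that scale uniformly. Let
$P$ be a uniform point among the sparse blocks of this unit. For $i\ge1$, let $Q$ be
a uniform point of its fresh block. With $F\sim\M(S_i)$, define
\[
 a_i=\E[d_F(P)],\qquad s_i=\E\bigl[(d_F(P)-2)^+\bigr],\qquad b_i=\E[d_F(Q)].
\]
The expectations include the randomness of Algorithm~\ref{alg:two}. The quantity
$s_i$ measures the cost that large holes impose on the sparse points.

\begin{lemma}[One stage]\label{lem:stage}
For $0\le i<h$, we have
\[
 \text{\textup{(i)}}\ \ a_i\ge1+s_i-\frac4h,\qquad
 \text{\textup{(ii)}}\ \ b_{i+1}\ge a_i,\qquad
 \text{\textup{(iii)}}\ \ b_{i+1}\le\frac\alpha2+s_{i+1}+\frac8h .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Chaining the three inequalities gives $s_{i+1}\ge s_i+1-\frac\alpha2-\frac{12}h$. We
have $s_0\ge0$, and $s_h\le2$ by \eqref{eq:bounded}. Summing over the $h$ stages
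gives $2\ge h(1-\frac\alpha2)-12$, which is \eqref{eq:explicit2}.
\end{proof}

Part (iii) of Lemma~\ref{lem:stage} rests on a geometric estimate, proved in
Appendix~\ref{app:misc}. Let $W_t$ be the open interval $(j_t/h,\ 12h^2j_t)$. The
intervals $W_1,\dots,W_h$ are disjoint, because $j_{t+1}/h=12h^2j_t$.

\begin{lemma}[Average cost of a dense block]\label{lem:dense}
Fix a unit of scale $t$ that has a dense block and at least one sparse block. Let $F$
be a set of facilities with $d_F\le C$ at all occupied points of the unit. Let
$\sigma$ be the average of $(d_F-2)^+$ over the points of its sparse blocks. Then
the average of $d_F$ over the points of the dense block is at most
\[
 \frac C2+\sigma+\frac{C+4}h+C\cdot\mathbf 1[C\in W_t].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
(i) At stage $i$, each scale has $2J(h^2-i)$ points in sparse blocks, divided equally
among its units. So $P$ is uniform over all $2Jh(h^2-i)$ such points. They are
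pairwise at distance at least $2$, since the last length $2$ of every block is
empty. For every $F$, Lemma~\ref{lem:scarcity} and \eqref{eq:budget} give
\[
 \E_P\bigl[\min\{d_F(P),2\}\bigr]\ \ge\ 2-\frac{k}{Jh(h^2-i)}
 \ \ge\ 2-\frac{(h+1)^2}{h^2-h}\ =\ 1-\frac{3h+1}{h^2-h}\ \ge\ 1-\frac4h,
\]
where the last step uses $h\ge5$. Now use $d_F=\min\{d_F,2\}+(d_F-2)^+$.

(ii) Pick a scale and a unit as above. Let $B$ be the block of this unit that is
fresh at stage $i+1$, and let $P'$ be a uniform point of $B\cap S_i$. Given $S_i$,
the block $B$ is uniform among the sparse blocks of the unit. Therefore
$\E[\Or(P';S_i)]=a_i$.

The offset of $B$ has no effect on $S_{i+1}$, so it is still uniform given $S_{i+1}$
and $B$. The $h$ offsets partition the points of the dense block into equal parts.
Hence, given $S_{i+1}$ and $B$, the point $P'$ is uniform on $B\cap S_{i+1}$, and
$\E[\Or(P';S_{i+1})]=b_{i+1}$. Finally, $P'\in S_i\subseteq S_{i+1}$, so
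\eqref{eq:monotone} gives $\Or(P';S_{i+1})\ge\Or(P';S_i)$.

(iii) Draw $F\sim\M(S_{i+1})$ and let $C=\cost(F,S_{i+1})$. Apply
Lemma~\ref{lem:dense} to the fresh block of each unit, and average over the scale
and the unit. The value $C$ is the same for all units, and it lies in $W_t$ for at
most one of the $h$ scales. Taking expectations,
\[
 b_{i+1}\ \le\ \frac{\E[C]}2+s_{i+1}+\frac{\E[C]+4}h+\frac{\E[C]}h .
\]
The claim follows from $\E[C]\le\alpha\le2$.
\end{proof}

\section{Discussion}

\paragraph{Future Work.}
The main remaining question is whether unrestricted mechanisms can beat $2$ by a
constant for all $k$. By Theorem~\ref{thm:set}, a mechanism that does so must use the
number or the identities of the agents at each location, and it must be vulnerable
to false names. Our proof of that theorem uses its hypothesis only in
Lemma~\ref{lem:stage}(ii). Before a point splits into a dense block, it holds all the
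agents who will fill that block, and an unrestricted mechanism could recognize and
favor it. The cancellation in Theorem~\ref{thm:general} handles this for three
points, but we do not know how to extend it to a long interval.

Theorem~\ref{thm:general} gives nothing new for $k\le5$. In particular, the gap
between $3/2$ and $5/3$ for two facilities remains open.

\paragraph{AI Disclosure.}
This paper, including its proofs, was written by an AI model. It has not been
refereed.

\appendix
\section{Miscellaneous Proofs}\label{app:misc}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Write $j=j_t$, and let $\Delta$ be the average of $d_F$ over the points of the dense
block. If $C\in W_t$, the bound follows from $\Delta\le C$. Two cases remain.

\medskip\noindent\emph{Large holes: $C\ge12h^2j$.}
The unit has length $h^2(4j+2)$, and its last length $2$ is empty. So for any point
$q$ of the dense block and any point $p$ of a sparse block in the unit,
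\[
 |p-q|+2\ \le\ h^2(4j+2)\ \le\ 6h^2j\ \le\ C/2 .
\]
As $d_F$ is $1$-Lipschitz,
\[
 d_F(q)\ \le\ (d_F(p)-2)^++2+|p-q|\ \le\ (d_F(p)-2)^++C/2 .
\]
Averaging over $p$ and $q$ gives $\Delta\le\sigma+C/2$.

\medskip\noindent\emph{Small holes: $C\le j/h$.}
Let the dense block start at $b$. Put $I=[b,b+4j]$ and $C'=C+\frac2h$. The intervals
$[q,q+\frac2h]$, where $q$ ranges over the points of the block, tile $I$. By the
Lipschitz property, $d_F\le C'$ on $I$, and
\[
 \Delta\ \le\ \frac1{4j}\int_I d_F+\frac2h .
\]
The facilities in $I$ cut it into pieces. On a piece with a facility at both ends,
the graph of $d_F$ is a triangle, so the average of $d_F$ is at most $C'/2$. There
are at most two other pieces. Each has no facility in its interior, so its length is
at most twice the value of $d_F$ at its midpoint, and hence at most $2C'$. On these
pieces we use $d_F\le C'$. It follows that
\[
 \int_I d_F\ \le\ 4j\cdot\frac{C'}2+2\cdot2C'\cdot\frac{C'}2\ =\ 2jC'+2C'^2 .
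\]
Since $j\ge2$, we have $C'\le2j/h$. Therefore
\[
 \Delta\ \le\ \frac{C'}2+\frac{C'^2}{2j}+\frac2h
 \ \le\ \frac C2+\frac3h+\frac{C'}h
 \ \le\ \frac C2+\frac{C+4}h . \qedhere
\]
\end{proof}

\end{document}
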